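# A short proof of the Ball–Krömer global invertibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krömer showed that the conclusions of Ball's global invertibility theorem hold for orientation-preserving Sobolev maps whose boundary values are uniform limits of injective maps, on domains with connected exterior. His proof uses the generalized Jordan separation theorem, the product formula for the degree, and a topological theory of strictly orientation-preserving maps. We give a short proof of the full theorem that needs none of these. It uses only the basic properties of the Brouwer degree and the area formula.

## 1. The theorem

Throughout, $d\ge2$, $J_u=\det\nabla u$, and "null" refers to Lebesgue measure. A *deformation* of an open set $\Omega\subset\mathbb R^d$ is a continuous map $y\in W^{1,d}_{\rm loc}(\Omega;\mathbb R^d)$ with $J_y>0$ a.e. For a nonempty bounded open set $\Omega$ and a map $y\in C(\overline\Omega;\mathbb R^d)$, consider the following hypothesis.

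> **(H)** The set $\mathbb R^d\setminus\partial\Omega$ has exactly two components, and $y|_{\partial\Omega}$ is a uniform limit of continuous injective maps $\partial\Omega\to\mathbb R^d$.

The first condition says that $\Omega$ and $\mathbb R^d\setminus\overline\Omega$ are both connected. Krömer's result has a topological part and an analytic part.

**Theorem 1.** *Under* (H), *there is $\sigma\in\{\pm1\}$ such that $\deg(y,\Omega,z)\in\{0,\sigma\}$ for all $z\notin y(\partial\Omega)$.*

**Theorem 2.** *Let $\Omega$ be bounded and open, and let $y\in C(\overline\Omega;\mathbb R^d)$ be a deformation of $\Omega$. Put*
$$S=y(\partial\Omega),\qquad V=y(\Omega)\setminus S,$$
*and suppose that $S$ is null. Assume either* (H), *or that $\deg(y,\Omega,\cdot)\le1$ on $\mathbb R^d\setminus S$. Then, with preimages taken in $\overline\Omega$:*

*(i) $V$ is open, $\overline V=y(\overline\Omega)$ and $\partial V=S$.*

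*(ii) For every measurable $E\subset\Omega$ and every measurable $f$,*
$$\int_E f(y)\,J_y\,dx=\int_{y(E)}f\,dz$$
*whenever either integral exists.*

*(iii) For a.e. $z\in y(\overline\Omega)$, the fibre $y^{-1}(z)$ is a single point.*

*(iv) For every $z\in V$, the fibre $y^{-1}(z)$ is a compact connected subset of $\Omega$.*

*(v) The set $\Omega\cap y^{-1}(S)$ is null, and so has empty interior. For every $z\in S$, the closure of each component of $\Omega\cap y^{-1}(z)$ meets $\partial\Omega$.*

Theorem 1 is [Kr, Theorem 4.2]. Theorem 2 contains [Kr, Theorem 6.1 and Corollary 6.5], where $\Omega$ is a bounded Lipschitz domain and $y\in W^{1,p}(\Omega;\mathbb R^d)$ with $p>d$. Indeed, such a map has a continuous $W^{1,p}$ extension to $\mathbb R^d$, which sends the null set $\partial\Omega$ to a null set [MM]. Section 5 deduces Krömer's version for $p\ge d$ without boundary values.

### Previous proofs

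Ball [Ba] obtained conclusions of this type when $y$ agrees on $\partial\Omega$ with a continuous map of $\overline\Omega$ that is injective in $\Omega$. Müller, Spector and Tang [MST, Proposition 2.2] treated the case of Theorem 1 in which $y|_{\partial\Omega}$ is itself injective.

The general results are due to Krömer [Kr]. His proof of Theorem 1 combines Leray's product formula with the generalized Jordan separation theorem, which says that homeomorphic compact subsets of $\mathbb R^d$ have equally many complementary components. That theorem is in turn proved by Alexander duality, or by two applications of the product formula and a counting argument. For (i), (iv) and (v), he develops a theory of strictly orientation-preserving maps, reduced domains and localized topological images [Kr, Section 5].

Mora-Corral and Mur-Callizo [MC] later extended the a.e. injectivity to a class of $W^{1,p}$ maps with $p>d-1$. They quote Theorem 1 from [Kr] for the topological step. I know of no earlier simplification of Krömer's proof.

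### What is new

The contribution of this note is the proof. It rests on two observations.

1. **Composing in the other order makes the separation theorem unnecessary.** For an injective boundary map $\varphi$, Krömer uses $\varphi^{-1}\circ\varphi=\mathrm{id}$ on $\partial\Omega$. This gives a sum over the components of $\mathbb R^d\setminus\varphi(\partial\Omega)$, which must then be counted. We use $\varphi\circ\varphi^{-1}=\mathrm{id}$ on the boundary of a single such component. Now only the components of $\mathbb R^d\setminus\partial\Omega$ matter, and they are known by hypothesis. What remains is one application of the chain rule.

2. **One inequality controls all fibres.** The delicate points in Theorem 2 are those of $S$, where $\deg(y,\Omega,\cdot)$ is undefined. However, the bound $\int_\Omega\rho(y)J_y\le1$ holds for every probability density $\rho$, even one concentrated near $S$. A fibre component that stays away from $\partial\Omega$ contributes a positive integer to this integral, so the fibre can contain nothing else. This replaces every use of [Kr, Section 5] in the proof.

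The underlying devices are classical. Composing a homeomorphism of compact sets with its inverse is Leray's idea [Le], and computation (4) below is a special case of the usual analytic proof of his product formula. Step 1 of Section 4 follows Ball, as does the use of (2) to show that a degree is positive. Components of preimages of small balls are a standard tool for quasiregular maps [Ri].

## 2. Standard facts

Let $A\subset\mathbb R^d$ be bounded and open, and let $u:\partial A\to\mathbb R^d$ be continuous. For $z\notin u(\partial A)$, the integer $\deg(u,A,z)$ is the Brouwer degree of any continuous extension of $u$ to $\overline A$. We use the following properties; see [FG], [He].

**(D1)** The degree is locally constant in $z$. It vanishes outside the image of any such extension, and hence on the unbounded component of $\mathbb R^d\setminus u(\partial A)$. Also $\deg(\mathrm{id},A,z)=\mathbf 1_A(z)$.

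**(D2)** If $|v-u|<\operatorname{dist}(z,u(\partial A))$ on $\partial A$, then $\deg(v,A,z)=\deg(u,A,z)$.

**(D3)** If $u\in C(\overline A;\mathbb R^d)\cap W^{1,d}_{\rm loc}(A;\mathbb R^d)$, and the support of $h\in C(\mathbb R^d)$ misses $u(\partial A)$, then
$$\int_A h(u)\,J_u\,dx=\int_{\mathbb R^d}h(z)\deg(u,A,z)\,dz. \tag{1}$$

For smooth $u$, formula (1) is the classical change of variables formula. The Sobolev case follows by mollifying a continuous extension of $u$. The mollifications $u_j$ converge uniformly on $\overline A$, and $J_{u_j}\to J_u$ in $L^1_{\rm loc}(A)$. For large $j$, the functions $h(u_j)|_A$ are supported in a fixed compact subset of $A$, and (D2) shows that the right side is unchanged.

A *bump* on an open ball $B$ is a continuous function $\rho$ of integral $1$ that is positive on $B$ and zero elsewhere. If $\overline B$ misses $u(\partial A)$, then (1) gives
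$$\deg(u,A,z)=\int_A\rho(u)\,J_u\,dx\qquad(z\in B). \tag{2}$$

**The area formula** ([MM] for $p>d$; [MZ] and [FG, Theorems 5.32 and 5.34] for $p=d$). A deformation $y$ of $\Omega$ maps null subsets of $\Omega$ to null sets. For measurable $E\subset\Omega$, the multiplicity $N_E(z)=\#(E\cap y^{-1}(z))$ is measurable, and for measurable $f\ge0$,
$$\int_E f(y)\,J_y\,dx=\int_{\mathbb R^d}f\,N_E\,dz. \tag{3}$$
Since $J_y>0$ a.e., formula (3) shows that preimages in $\Omega$ of null sets are null.

## 3. Proof of Theorem 1

**Lemma.** *Let $\Omega$ be a bounded domain with $\mathbb R^d\setminus\overline\Omega$ connected. Let $\varphi:\partial\Omega\to\mathbb R^d$ be continuous and injective, with image $K$. If $D$ is a bounded component of $\mathbb R^d\setminus K$, then $\deg(\varphi,\Omega,\cdot)=\sigma\mathbf 1_D$ on $\mathbb R^d\setminus K$ for some $\sigma\in\{\pm1\}$.*

*Proof.* The inverse $\psi=\varphi^{-1}:K\to\partial\Omega$ is continuous, and $\partial D\subset K$. Since $\psi(\partial D)\subset\partial\Omega$, property (D1) and the connectedness assumptions give an integer $\sigma$ with
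$$\deg(\psi,D,\cdot)=\sigma\mathbf 1_\Omega\quad\text{on }\mathbb R^d\setminus\partial\Omega .$$

Fix $z\notin K$. Put $r=\frac12\operatorname{dist}(z,K)$, and let $\rho$ be a bump on $B=B(z,r)$. Choose a polynomial map $F$ with $|F-\varphi|<r$ on $\partial\Omega$. Then $F(\partial\Omega)$ misses $\overline B$, so the function
$$h=\rho(F)\,J_F$$
vanishes near $\partial\Omega$. Since $|F\circ\psi-\mathrm{id}|<r$ on $K$, we can choose a polynomial map $G$ so close to $\psi$ that
$$|F\circ G-\mathrm{id}|<r\quad\text{and}\quad|G-\psi|<\operatorname{dist}(\partial\Omega,\operatorname{supp}h)\qquad\text{on }K.$$
Then $F(G(\partial D))$ misses $\overline B$, and $G(\partial D)$ misses $\operatorname{supp}h$. By (D2),
$$\deg(F\circ G,D,z)=\mathbf 1_D(z),\qquad \deg(F,\Omega,z)=\deg(\varphi,\Omega,z),$$
and $\deg(G,D,\cdot)=\sigma\mathbf 1_\Omega$ on $\operatorname{supp}h$. Apply (2), the chain rule, (1) and (2), in that order:
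$$\mathbf 1_D(z)=\int_D\rho(F\circ G)\,J_{F\circ G}=\int_D h(G)\,J_G=\sigma\int_\Omega h=\sigma\deg(\varphi,\Omega,z). \tag{4}$$
Taking $z\in D$ shows that the integer $\sigma$ is $\pm1$. Then (4) is the assertion. ∎

Now assume (H). Suppose that $\deg(y,\Omega,\cdot)$ is nonzero at two points $z_1,z_2\notin y(\partial\Omega)$, possibly equal. By (D2), a continuous injective $\varphi$ close enough to $y|_{\partial\Omega}$ has the same degrees as $y$ at both points. The component $D$ of $\mathbb R^d\setminus\varphi(\partial\Omega)$ containing $z_1$ is bounded, by (D1). By the Lemma, the two degrees are equal and belong to $\{\pm1\}$. This proves Theorem 1. ∎

The statement in [Kr] adds that the set where the degree is nonzero is open and is a union of bounded components of $\mathbb R^d\setminus y(\partial\Omega)$. This is (D1).

## 4. Proof of Theorem 2

By Theorem 1, we have $\deg(y,\Omega,\cdot)\le1$ under either hypothesis.

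**Step 1: multiplicity.** For every nonnegative $h\in C_c(\mathbb R^d\setminus S)$, formulas (3) and (1) give
$$\int h\,N_\Omega=\int_\Omega h(y)\,J_y=\int h\,\deg(y,\Omega,\cdot)\le\int h .$$
Since $S$ is closed and null, $N_\Omega\le1$ a.e., and (iii) follows. Moreover, $N_E=\mathbf 1_{y(E)}$ a.e. for every measurable $E\subset\Omega$. Applying (3) to the positive and negative parts of $f$ gives (ii).

**Step 2: fibres.** We prove the following claim for every $z\in\mathbb R^d$.

> *If $C$ is a component of $\Omega\cap y^{-1}(z)$ with $\overline C\subset\Omega$, then $y^{-1}(z)=C$, and $z$ is an interior point of $y(\Omega)$.*

Choose an open set $U$ with $\overline C\subset U\Subset\Omega$. For $r>0$, let $A_r$ be the component containing $C$ of the open set $U\cap y^{-1}(B(z,r))$. The sets $\overline{A_r}$ are compact and connected, and they decrease as $r\downarrow0$. Their intersection is therefore connected. It contains $C$ and lies in $\Omega\cap y^{-1}(z)$, so
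$$\bigcap_{r>0}\overline{A_r}=C. \tag{5}$$
By compactness, $\overline{A_r}\subset U$ for all small $r$. Fix such an $r$. The boundary of a component of an open subset of $\mathbb R^d$ misses that subset, so $y(\partial A_r)$ misses $B(z,r)$.

Let $\rho$ be a bump on $B=B(z,r/2)$. Since $\rho(y)>0$ near $C$ and $J_y>0$ a.e., (ii) gives
$$0<\int_{A_r}\rho(y)\,J_y\ \le\ \int_\Omega\rho(y)\,J_y\ \le\ 1. \tag{6}$$
By (2), the first integral is an integer, namely the value of $\deg(y,A_r,\cdot)$ on $B$. Hence both integrals equal $1$. In particular, $B\subset y(\overline{A_r})\subset y(\Omega)$ by (D1).

Equality of the two integrals also forces $\rho(y)=0$ a.e. on the open set $\Omega\setminus\overline{A_r}$. This set is dense in $\overline\Omega\setminus\overline{A_r}$, so by continuity $\rho(y)=0$ everywhere on the latter. Since $\rho(z)>0$, we obtain $y^{-1}(z)\subset\overline{A_r}$. This holds for all small $r$, so (5) proves the claim.

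**Step 3: conclusions.** Let $z\in V$. The fibre $y^{-1}(z)$ is a nonempty compact subset of $\Omega$, so the claim applies to any of its components. This proves (iv). Since $S$ is closed, it also shows that $V$ is open.

Let $z\in S$. The fibre contains a point of $\partial\Omega$, so by the claim no component $C$ of $\Omega\cap y^{-1}(z)$ satisfies $\overline C\subset\Omega$. The set $\Omega\cap y^{-1}(S)$ is null because $S$ is null. This proves (v).

Consequently $y^{-1}(V)=\Omega\setminus y^{-1}(S)$ is dense in $\overline\Omega$. Thus $\overline V=y(\overline\Omega)$ and $\partial V=\overline V\setminus V=S$, which proves (i). ∎

## 5. The version without boundary values

A map in $W^{1,d}(\Omega;\mathbb R^d)$ with $J_y>0$ a.e. has a representative that is continuous in $\Omega$ [FG, Theorem 5.14], but it need not extend continuously to $\overline\Omega$. Krömer's result for this case [Kr, Theorem 6.6] follows by exhaustion. For open $A\Subset\Omega$, put
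$$T(A)=\{z\notin y(\partial A):\deg(y,A,z)\ne0\},$$
and let $L$ be the union of all the sets $T(A)$.

**Corollary 3.** *Let $y$ be a deformation of an open set $\Omega$. Let $\Omega$ be the increasing union of open sets $\Omega_m\Subset\Omega$ with null boundaries. Assume that for each $m$, either* (H) *holds on $\Omega_m$ or $\deg(y,\Omega_m,\cdot)\le1$. Then:*

*(a) $\bigcup_mT(\Omega_m)=L\subset y(\Omega)\subset\overline L$.*

*(b) Statement (ii) holds, and $y^{-1}(z)$ is a single point for a.e. $z\in y(\Omega)$.*

*(c) For $z\in L$, the fibre $y^{-1}(z)$ is compact and connected.*

*(d) The set $\Omega\setminus y^{-1}(L)$ is null. For $z\notin L$, no component of $y^{-1}(z)$ is compact.*

The last assertion says that every such component reaches the boundary of $\Omega$, which includes $\infty$ when $\Omega$ is unbounded.

*Proof.* The sets $S_m=y(\partial\Omega_m)$ are null, so Theorem 2 applies on each $\Omega_m$. Thus $N_\Omega=\sup_mN_{\Omega_m}\le1$ a.e., and (b) follows as in Step 1.

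By (D1) and (2), we have $L\subset y(\Omega)$ and $T(\Omega_m)=y(\Omega_m)\setminus S_m$. Hence $y(\Omega)\setminus L\subset\bigcup_mS_m$ is null, and so is its preimage. In particular $y^{-1}(L)$ is dense in $\Omega$, which gives $y(\Omega)\subset\overline L$.

Suppose that $y^{-1}(z)$ has a compact component $C$. For all large $m$ we have $C\subset\Omega_m$, and Step 2 gives $\overline{\Omega_m}\cap y^{-1}(z)=C$. Hence $y^{-1}(z)=C$, and $z\in T(\Omega_m)\subset L$ for large $m$. Conversely, if $z\in T(A)$, then the fibre meets $A$ but not $\partial A$. It therefore has a component inside $A$, and this component is compact. These two implications prove (c) and the rest of (a) and (d). ∎

## 6. Two remarks

**Homeomorphisms.** Suppose that the fibres in Corollary 3 are discrete. Then every point of a fibre is a compact component, so $y$ is injective. By invariance of domain, it is a homeomorphism onto an open set. This is the topological step in Krömer's application to maps of finite distortion.

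**The hypothesis on the exterior.** Connectedness of $\mathbb R^d\setminus\overline\Omega$ was used only in the first display of Section 3. It cannot be dropped from (H), even for holomorphic maps. The Joukowski map $y(w)=w+1/w$ on $\{\frac12<|w|<3\}\subset\mathbb C$ has positive Jacobian a.e. and maps the two boundary circles injectively onto disjoint ellipses. Yet $y(w)=y(1/w)$ whenever $\frac12<|w|<2$.
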